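\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{ithm}{Theorem}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\af}{\mathrm{af}}
\newcommand{\si}{\frac{\infty}{2}}
\newcommand{\sil}{\ell^{\si}}
\newcommand{\SB}{\mathrm{SiB}^{J}}
\newcommand{\SBb}[1]{\mathrm{SiB}(\lambda\,;\,#1)}
\newcommand{\rr}{\Delta_{\af}}
\newcommand{\prr}{\Delta_{\af}^{+}}
\newcommand{\edge}[1]{\xrightarrow{\ #1\ }}
\newcommand{\sLS}{\mathbb{B}^{\si}(\lambda)}
\newcommand{\sLSo}{\mathbb{B}^{\si}_{0}(\lambda)}
\newcommand{\B}{\mathcal{B}(\lambda)}
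\newcommand{\Bo}{\mathcal{B}_{0}(\lambda)}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\ha}[1]{\widehat{#1}}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\brho}{\bm{\rho}}

\begin{document}

\title{\Large\bf A short proof of the isomorphism theorem \\[2mm]
for semi-infinite Lakshmibai-Seshadri paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ishii, Naito, and Sagaki proved that the crystal basis of a level-zero
extremal weight module over an untwisted quantum affine algebra is
isomorphic to a crystal of semi-infinite Lakshmibai-Seshadri paths.
We give a short proof of their theorem in full generality, including the
construction of the crystal of paths. Like the original proof, it starts
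from the structure theorem of Beck and Nakajima. Everything that concerns
paths is derived from one recursion for the semi-infinite length;
no result on Littelmann's paths, on the level-zero weight poset, or on
quantum Bruhat graphs is used.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $\Fg_{\af}$ be an untwisted affine Lie algebra, and $\lambda$ a
level-zero dominant integral weight. In \cite{INS}, Ishii, Naito, and Sagaki
defined semi-infinite Lakshmibai-Seshadri (SiLS) paths of shape $\lambda$,
and showed that they realize the crystal basis $\B$ of the extremal weight
module $V(\lambda)$ over $U_{q}(\Fg_{\af})$. Our aim is to give a simpler
proof of this result.

The modules $V(\lambda)$ and their crystal bases are due to Kashiwara
\cite{Kas94}. For a dominant weight, $V(\lambda)$ is a highest weight module,
and Littelmann's Lakshmibai-Seshadri (LS) paths \cite{Lit95} realize its
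crystal basis; a proof based on the similarity of crystals is given in
\cite{Kas96}. At level zero, Beck and Nakajima \cite{BN04} described $\B$ in
terms of the crystals $\CB(\vpi_{i})$ of the level-zero fundamental weights,
as conjectured in \cite[\S13]{Kas02}. Naito and Sagaki showed that LS paths
realize $\B$ when $\lambda$ is a multiple of one $\vpi_{i}$
\cite{NS03,NS06}, but not in general \cite{NS08}. The remedy found in
\cite{INS} is to take the directions of a path in a coset space of the affine
Weyl group, ordered by the semi-infinite Bruhat order. It leads to the
following statement, which is \cite[Theorems~3.1.5 and 3.2.1]{INS}.

\begin{ithm}
For every level-zero dominant integral weight $\lambda$ of an untwisted affine
Lie algebra, the root operators make the set $\sLS$ of SiLS paths of shape
$\lambda$ into a crystal, and this crystal is isomorphic to $\B$.
\end{ithm}

The proof in \cite{INS} is the only one that we know of; its recent extension
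to twisted types by Adachi and Koike \cite{AdKo} follows the same course.
It has three steps: the construction of the crystal $\sLS$, the comparison of
the principal connected components of $\B$ and $\sLS$, and the classification
of the components of $\sLS$. We keep this division, and shorten each step.

In \cite{INS}, the first step rests on a comparison of the semi-infinite Bruhat
graph with Littelmann's level-zero weight poset, which makes the theory of LS
paths available. We use only the recursion
\[
\sil(r_{i}x)=\sil(x)+\operatorname{sgn}\pair{\alpha_{i}^{\vee}}{x\lambda}
\]
for the semi-infinite length of a coset $x$. It implies that the sign of
$\pair{\alpha_{i}^{\vee}}{x\lambda}$ cannot decrease along an edge not labeled
$\alpha_{i}$, and the required properties of paths follow from this.

In the second step, we write down one explicit map from $\sLS$ to a tensor
product of fundamental crystals, and compare its image with that of the
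similarity map for $\B$. This replaces the computation of the stabilizer of
the extremal element, the choice of a sufficiently divisible scale for each
element of the crystal, and the induction on monomials in the Kashiwara operators
in \cite[\S5]{INS}.

The third step in \cite{INS} relies on the classification of the components of
the crystal of level-zero LS paths in \cite{NS08}, and on a comparison of the
graphs attached to different parabolic subgroups. We instead minimize, over a
component, the average amount by which the length of a direction falls below
the length of the initial direction. A minimizer turns out to be a straight
line modulo the null root. Which straight lines occur is read off from the
weights $x\vpi_{j}$.

The results on $\B$ that we quote are listed in \S\ref{subsec:ext}. All of them
are also used in \cite{INS}, and none involves paths or the semi-infinite
Bruhat order. No result of \cite{INS} is assumed, but several of our
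intermediate statements and ideas come from there or from earlier work.
Lemma~\ref{lem:lift} is a form of the lemmas in \cite[\S4]{Lit95} and
\cite[\S4.1]{INS}, and Proposition~\ref{prop:transl} is
\cite[Proposition~6.2.2]{INS}. The method of \S\ref{sec:principal} is
Kashiwara's \cite{Kas96}, in the level-zero form of \cite{NS03,INS}.
The argument of \S\ref{subsec:decomp} is a reformulation of one in
\cite[\S7]{INS}. Other sources are indicated where they are used.

The plan of the paper is the following. Section~\ref{sec:prelim} contains the
notation and the quoted results. In \S\ref{sec:main}, we define SiLS paths and
reduce the theorem to three statements, corresponding to the three steps above.
The first two are proved in \S\ref{sec:stability} and \S\ref{sec:principal}.
The third is proved in \S\ref{sec:components}, after a study of directed paths
between translations in \S\ref{sec:directed}.

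\section{Semi-infinite Bruhat graphs and extremal weight crystals.}
\label{sec:prelim}

\subsection{Affine root data.}
\label{subsec:roots}

We follow the conventions of \cite{Kac90} and \cite{INS}. Let $\alpha_{i}$,
$\alpha_{i}^{\vee}$, $r_{i}$, and $\Lambda_{i}$, for
$i\in I_{\af}=I\sqcup\{0\}$, be the simple roots, simple coroots, simple
reflections, and fundamental weights of $\Fg_{\af}$. We write $\delta$ for the
null root, $c$ for the canonical central element, and $Q_{\af}\subset P_{\af}$
for the root and weight lattices. The finite root system indexed by $I$ is
$\Delta$, with positive roots $\Delta^{+}$, coroot lattice $Q^{\vee}$, and Weyl
group $W$. The real roots and the positive real roots of $\Fg_{\af}$ are
\[
\rr=\Delta+\BZ\delta,\qquad \prr=\Delta^{+}\sqcup(\Delta+\BZ_{>0}\delta).
\]
The affine Weyl group is $W_{\af}=W\ltimes\{t_{\xi}\mid\xi\in Q^{\vee}\}$, and
$r_{\beta}$ denotes the reflection in $\beta\in\rr$. If $\mu$ is of level zero,
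i.e., $\pair{c}{\mu}=0$, then
\begin{equation}\label{eq:level0}
t_{\xi}\mu=\mu-\pair{\xi}{\mu}\delta,\qquad
\pair{(\alpha+n\delta)^{\vee}}{\mu}=\pair{\alpha^{\vee}}{\mu}.
\end{equation}
The level-zero fundamental weights are
$\vpi_{i}=\Lambda_{i}-\pair{c}{\Lambda_{i}}\Lambda_{0}$, $i\in I$.

Throughout, we fix $\lambda=\sum_{i\in I}m_{i}\vpi_{i}$ with
$m_{i}\in\BZ_{\ge0}$. We assume that $\lambda\ne0$, since for $\lambda=0$ both
crystals in the theorem consist of one element of weight $0$. Put
$J=\{i\in I\mid m_{i}=0\}$ and $J^{c}=I\setminus J$, and let $\Delta_{J}$,
$Q_{J}^{\vee}$, and $W_{J}$ be the root system, coroot lattice, and Weyl group
of $J$. We also fix a positive integer $N$ divisible by all the nonzero integers
$\pair{\alpha^{\vee}}{\lambda}$, $\alpha\in\Delta$.

\subsection{The space of directions.}
\label{subsec:X}

Put $(W_{J})_{\af}=W_{J}\ltimes\{t_{\xi}\mid\xi\in Q_{J}^{\vee}\}$, and consider
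the left $W_{\af}$-set
\[
X=W_{\af}/(W_{J})_{\af},
\]
with base point $o=(W_{J})_{\af}$. By \eqref{eq:level0}, $(W_{J})_{\af}$ is the
common stabilizer of the $\vpi_{j}$, $j\in J^{c}$. Hence, for $x\in X$, the
weights $x\vpi_{j}$, $j\in J^{c}$, are well defined, and together they determine
$x$. We put $x\lambda=\sum_{j\in J^{c}}m_{j}\,x\vpi_{j}$ and
\[
s_{i}(x)=\operatorname{sgn}\pair{\alpha_{i}^{\vee}}{x\lambda}\in\{-1,0,1\}
\qquad(i\in I_{\af}).
\]
Let $\beta\in\rr$. By \eqref{eq:level0}, the integers
$\pair{\beta^{\vee}}{x\vpi_{j}}$ are coefficients of a single finite coroot in
the basis of simple coroots. Therefore
\begin{equation}\label{eq:coherent}
\text{the integers $\pair{\beta^{\vee}}{x\vpi_{j}}$, $j\in J^{c}$,
are all $\ge0$ or all $\le0$.}
\end{equation}
In particular, if $\pair{\beta^{\vee}}{x\lambda}=0$, then they all vanish, and
$r_{\beta}x=x$.

For $x\in X$ and $n=(n_{j})\in\BZ^{J^{c}}$, define $x+n\in X$ by
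\[
(x+n)\vpi_{j}=x\vpi_{j}-n_{j}\delta\qquad(j\in J^{c});
\]
if $x=wo$, then $x+n=wt_{\xi}o$ with $\xi=\sum_{j}n_{j}\alpha_{j}^{\vee}$.
The map $x\mapsto x+n$ commutes with the action of $W_{\af}$, and preserves the
numbers $\pair{\beta^{\vee}}{x\lambda}$. We call the elements $o+n$
\emph{translations}. Since $v\lambda$, for $v\in W$, is dominant for $\Delta$
only if $v\in W_{J}$, an element $x\in X$ is a translation if and only if
$s_{i}(x)\ge0$ for all $i\in I$.

\subsection{Semi-infinite Bruhat graphs.}
\label{subsec:graph}

By a result of Peterson (see \cite[Lemma~10.6]{LS10}), each coset $x\in X$
contains exactly one element $\ha{x}$ of
\[
(W^{J})_{\af}=\bigl\{w\in W_{\af}\mid
w\beta\in\prr\text{ for all }\beta\in(\Delta_{J}+\BZ\delta)\cap\prr\bigr\}.
\]
The semi-infinite length of $vt_{\xi}$, where $v\in W$ and $\xi\in Q^{\vee}$, is
\[
\sil(vt_{\xi})=\ell(v)+\sum_{\alpha\in\Delta^{+}}\pair{\xi}{\alpha},
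\]
with $\ell$ the usual length. For $x\in X$, we put $\sil(x)=\sil(\ha{x})$.
The following are \cite[Definitions~2.4.2 and 3.1.1]{INS}, transported from
$(W^{J})_{\af}$ to $X$.

\begin{define}\label{def:graph}
The graph $\SB$ has vertex set $X$. It has an edge $x\edge{\beta}y$, labeled
$\beta\in\prr$, whenever $\ha{y}=r_{\beta}\ha{x}$ and $\sil(y)=\sil(x)+1$.
For a real number $0<a\le1$, the edges with
$a\pair{\beta^{\vee}}{x\lambda}\in\BZ$ form the subgraph $\SBb{a}$. We write
$x\le_{a}y$ if $\SBb{a}$ contains a directed path, possibly of length zero, from
$x$ to $y$. The semi-infinite Bruhat order is $\le_{1}$, which we abbreviate to
$\le$.
\end{define}

\subsection{Crystal bases of extremal weight modules.}
\label{subsec:ext}

For an integral weight $\mu$, let $u_{\mu}\in\CB(\mu)$ be the element given by
the generator of $V(\mu)$, and $\CB_{0}(\mu)$ its connected component.
By \cite[\S\S7--8]{Kas94}, the group $W_{\af}$ acts on $\CB(\mu)$ in such a way
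that, with $h=\pair{\alpha_{i}^{\vee}}{\wt b}$, we have $r_{i}b=f_{i}^{h}b$ if
$h\ge0$, and $r_{i}b=e_{i}^{-h}b$ if $h\le0$. The element $u_{\mu}$ is extremal:
for $w\in W_{\af}$, the element $wu_{\mu}$ has weight $w\mu$, and
\begin{equation}\label{eq:extremal}
\ve_{i}(wu_{\mu})=\max\{0,-\pair{\alpha_{i}^{\vee}}{w\mu}\},\qquad
\vp_{i}(wu_{\mu})=\max\{0,\pair{\alpha_{i}^{\vee}}{w\mu}\}.
\end{equation}

Let $\Par(\lambda)$ be the set of tuples $\brho=(\rho^{(j)})_{j\in J^{c}}$, where
$\rho^{(j)}$ is a partition with fewer than $m_{j}$ nonzero parts, and let
$|\brho|$ be the sum of all the parts. For a crystal $B$, we denote by
$\Par(\lambda)\otimes B$ the crystal of pairs $\brho\otimes b$, in which $e_{i}$
and $f_{i}$ act on $b$, and $\wt(\brho\otimes b)=\wt b-|\brho|\delta$.
By an \emph{$N$-multiple map} we mean an injective map $\sigma$ such that
\[
\wt\sigma(b)=N\wt b,\qquad
\sigma(e_{i}b)=e_{i}^{N}\sigma(b),\qquad
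\sigma(f_{i}b)=f_{i}^{N}\sigma(b)
\]
for all $b$ and $i\in I_{\af}$, where $\sigma(\bzero)=\bzero$.

\begin{thm}\label{thm:known}
\mbox{}
\begin{enumerate}
\item[\rm(1)] {\rm(\cite[Theorem~4.16\,(i)]{BN04})}
The crystals $\B$ and $\Par(\lambda)\otimes\Bo$ are isomorphic.

\item[\rm(2)] {\rm(\cite[Theorem~4.16\,(i) and Remark~4.17]{BN04})}
There is an isomorphism of $\Bo$ onto a connected component of
$\bigotimes_{j\in J^{c}}\CB(\vpi_{j})^{\otimes m_{j}}$ that sends $u_{\lambda}$
to $\bigotimes_{j\in J^{c}}u_{\vpi_{j}}^{\otimes m_{j}}$.

\item[\rm(3)] {\rm(\cite[\S10]{Kas02})}
For $j,k\in I$, there is an isomorphism
$\CB(\vpi_{j})\otimes\CB(\vpi_{k})\cong\CB(\vpi_{k})\otimes\CB(\vpi_{j})$ that
sends $u_{\vpi_{j}}\otimes u_{\vpi_{k}}$ to $u_{\vpi_{k}}\otimes u_{\vpi_{j}}$.

\item[\rm(4)] {\rm(\cite[Theorem~3.7]{NS03})}
There is an $N$-multiple map $\Bo\to\CB_{0}(N\lambda)$ that sends $u_{\lambda}$
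to $u_{N\lambda}$.
\end{enumerate}
\end{thm}

\section{Isomorphism theorem.}
\label{sec:main}

\subsection{SiLS paths and root operators.}
\label{subsec:paths}

\begin{define}[{\cite[Definition~3.1.2]{INS}}]
The set $\sLS$ of SiLS paths of shape $\lambda$ consists of the sequences
$\eta=(x_{1},\dots,x_{p}\,;\,a_{0},\dots,a_{p})$, with $x_{u}\in X$ and rational
numbers $0=a_{0}<\cdots<a_{p}=1$, such that $x_{u+1}\ne x_{u}$ and
$x_{u+1}\le_{a_{u}}x_{u}$ for $1\le u<p$.
\end{define}

We view $\eta$ as the step function with value $x_{u}$ on $(a_{u-1},a_{u})$,
ignoring the values at the jumps, and write $\eta(t-)$ and $\eta(t+)$ for its
values just before and just after $t$. Then a step function
$\eta:[0,1]\to X$ is a SiLS path if and only if
\begin{equation}\label{eq:sils}
\eta(t+)\le_{t}\eta(t-)\qquad\text{for all $0<t<1$.}
\end{equation}
Indeed, the rationality of the jumps is automatic: for an edge $x\edge{\beta}y$,
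the integer $\pair{\beta^{\vee}}{x\lambda}$ is nonzero and so divides $N$, whence
\eqref{eq:sils} allows jumps only at multiples of $1/N$. Accordingly, we also
write $\eta=[y_{1},\dots,y_{N}]$, where $y_{k}$ is the value of $\eta$ on
$(\frac{k-1}{N},\frac{k}{N})$.

Put $\ol{\eta}(t)=\int_{0}^{t}\eta(t')\lambda\,dt'$ and $\wt\eta=\ol{\eta}(1)$.
For $i\in I_{\af}$, let
\[
H(t)=H_{i}^{\eta}(t)=\pair{\alpha_{i}^{\vee}}{\ol{\eta}(t)},\qquad
M=\min_{0\le t\le1}H(t).
\]

\begin{define}[{\cite[Definition~3.1.4]{INS}}]\label{def:ops}
If $M>-1$, then $e_{i}\eta=\bzero$. Otherwise, let $t_{1}$ be the first time at
which $H=M$, and $t_{0}$ the last time before $t_{1}$ at which $H=M+1$; then
$e_{i}\eta$ is obtained by applying $r_{i}$ to the values of $\eta$ on
$(t_{0},t_{1})$.

If $H(1)<M+1$, then $f_{i}\eta=\bzero$. Otherwise, let $t_{0}$ be the last time
at which $H=M$, and $t_{1}$ the first time after $t_{0}$ at which $H=M+1$; then
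$f_{i}\eta$ is obtained by applying $r_{i}$ to the values of $\eta$ on
$(t_{0},t_{1})$.
\end{define}

In \cite{INS}, $r_{i}$ multiplies the representatives $\ha{x}$ rather than the
cosets $x$; this is the same operation, by Lemmas~\ref{lem:simple} and
\ref{lem:H}\,(2) below. As usual, $\ve_{i}(\eta)$ and $\vp_{i}(\eta)$ denote the
largest $k$ with $e_{i}^{k}\eta\ne\bzero$ and $f_{i}^{k}\eta\ne\bzero$,
respectively.

\begin{thm}[proved in \S\ref{subsec:stability} and \S\ref{subsec:tau}]
\label{thm:crystal}
\mbox{}
\begin{enumerate}
\item[\rm(1)] The operators $e_{i}$ and $f_{i}$ map $\sLS$ into
$\sLS\sqcup\{\bzero\}$.
\item[\rm(2)] The maps $\wt$, $e_{i}$, $f_{i}$, $\ve_{i}$, $\vp_{i}$ make $\sLS$
a crystal with weights in $P_{\af}$.
\end{enumerate}
\end{thm}

\subsection{The isomorphism between $\B$ and $\sLS$.}
\label{subsec:main}

\begin{thm}\label{thm:main}
The crystals $\B$ and $\sLS$ are isomorphic.
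\end{thm}

For $x\in X$, let $\eta_{x}$ be the constant path with value $x$, and let $\sLSo$
be the connected component of $\eta_{o}$. We shall deduce the theorem from two
propositions.

\begin{prop}[proved in \S\ref{subsec:principal}]\label{prop:principal}
There is an isomorphism of crystals $\Bo\cong\sLSo$ that sends $u_{\lambda}$ to
$\eta_{o}$.
\end{prop}

\begin{prop}[proved in \S\ref{subsec:decomp}]\label{prop:decomp}
There is an isomorphism of crystals $\Par(\lambda)\otimes\sLSo\cong\sLS$.
\end{prop}

Together with Theorem~\ref{thm:known}\,(1), they give
\[
\B\cong\Par(\lambda)\otimes\Bo\cong\Par(\lambda)\otimes\sLSo\cong\sLS,
\]
which is Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:crystal}\,(1).}
\label{sec:stability}

\subsection{Three lemmas on the semi-infinite Bruhat graph.}
\label{subsec:lemmas}

\begin{lem}\label{lem:simple}
For $x\in X$ and $i\in I_{\af}$, we have $\sil(r_{i}x)=\sil(x)+s_{i}(x)$.
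If $s_{i}(x)\ne0$, then $\ha{r_{i}x}=r_{i}\ha{x}$.
\end{lem}

\begin{proof}
If $s_{i}(x)=0$, then $r_{i}x=x$. Otherwise,
$\ha{x}^{-1}\alpha_{i}=s_{i}(x)(\gamma+k\delta)$ with
$\gamma\in\Delta^{+}\setminus\Delta_{J}$ and $k\in\BZ$. For $\beta\in\rr$, the
roots $\ha{x}\beta$ and $r_{i}\ha{x}\beta$ have the same sign unless
$\beta=\pm(\gamma+k\delta)$. Hence $r_{i}\ha{x}\in(W^{J})_{\af}$.

Since $vt_{\xi}(\alpha+n\delta)=v\alpha+(n-\pair{\xi}{\alpha})\delta$, we have
\[
\sil(w)=\sum_{\alpha\in\Delta^{+}}
\min\bigl\{n\in\BZ\mid w(\alpha+n\delta)\in\prr\bigr\}\qquad(w\in W_{\af}),
\]
and each of the sets here is a half-line in $\BZ$. (This is the signed count of
hyperplanes used by Lusztig in \cite{Lus80}.) When $w=\ha{x}$ is replaced by
$r_{i}\ha{x}$, only the half-line indexed by $\gamma$ changes. It loses the
element $k$ if $s_{i}(x)=1$, and gains it if $s_{i}(x)=-1$.
\end{proof}

It follows that, for all $x,y\in X$,
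\begin{equation}\label{eq:key}
\sil(r_{i}y)-\sil(r_{i}x)=\sil(y)-\sil(x)+s_{i}(y)-s_{i}(x).
\end{equation}

\begin{lem}\label{lem:refl}
Let $x\in X$ and $\beta\in\prr$ satisfy $\pair{\beta^{\vee}}{x\lambda}>0$, and
put $y=r_{\beta}x$. Then $\sil(y)-\sil(x)\ge1$. If equality holds, then
$\ha{y}=r_{\beta}\ha{x}$, so that $x\edge{\beta}y$ is an edge.
\end{lem}

\begin{proof}
We use induction on the height of $\beta$; for a simple root, apply
Lemma~\ref{lem:simple}. If $\beta$ is not simple, choose $i\in I_{\af}$ with
$\pair{\alpha_{i}^{\vee}}{\beta}>0$. Then $\beta'=r_{i}\beta$ is a positive root
of smaller height, and the induction hypothesis applies to $r_{i}x$ and
$r_{i}y=r_{\beta'}r_{i}x$. Moreover,
\begin{equation}\label{eq:drop}
\pair{\alpha_{i}^{\vee}}{y\lambda}
=\pair{\alpha_{i}^{\vee}}{x\lambda}
-\pair{\beta^{\vee}}{x\lambda}\pair{\alpha_{i}^{\vee}}{\beta}
<\pair{\alpha_{i}^{\vee}}{x\lambda}.
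\end{equation}
Thus $s_{i}(y)\le s_{i}(x)$, and \eqref{eq:key} gives
$\sil(y)-\sil(x)\ge\sil(r_{i}y)-\sil(r_{i}x)\ge1$. If both inequalities are
equalities, then $s_{i}(x)=s_{i}(y)$, and this sign is nonzero by
\eqref{eq:drop}. Lemma~\ref{lem:simple} and the induction hypothesis then give
$r_{i}\ha{y}=r_{\beta'}r_{i}\ha{x}$, that is, $\ha{y}=r_{\beta}\ha{x}$.
\end{proof}

In particular, every edge $x\edge{\beta}y$ has $\pair{\beta^{\vee}}{x\lambda}>0$:
this number is nonzero, and if it were negative, then the lemma applied to $y$
would give $\sil(x)>\sil(y)$. Also, $x\edge{\alpha_{i}}r_{i}x$ is an edge if and
only if $s_{i}(x)=1$.

\begin{lem}\label{lem:lift}
Suppose that $x\le_{a}y$, and let $i\in I_{\af}$.
\begin{enumerate}
\item[\rm(1)] We have $a(x\lambda-y\lambda)\in Q_{\af}$.
\item[\rm(2)] If $a\pair{\alpha_{i}^{\vee}}{x\lambda}\notin\BZ$, then $s_{i}(x)$
and $s_{i}(y)$ are nonzero, and $s_{i}(x)\le s_{i}(y)$. If in addition
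$s_{i}(x)=s_{i}(y)$, then $r_{i}x\le_{a}r_{i}y$.
\item[\rm(3)] If $s_{i}(x)>0\ge s_{i}(y)$, then $r_{i}x\le_{a}y$.
If $s_{i}(x)\ge0>s_{i}(y)$, then $x\le_{a}r_{i}y$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider an edge $z\edge{\beta}z'$ of $\SBb{a}$. If $\beta=\alpha_{i}$, then
$s_{i}(z)=1$ and $s_{i}(z')=-1$. If $\beta\ne\alpha_{i}$, then
$r_{i}\beta\in\prr$ and
$\pair{(r_{i}\beta)^{\vee}}{r_{i}z\lambda}=\pair{\beta^{\vee}}{z\lambda}>0$, so
Lemma~\ref{lem:refl} and \eqref{eq:key} give
\[
1\le\sil(r_{i}z')-\sil(r_{i}z)=1+s_{i}(z')-s_{i}(z).
\]
Hence \emph{$s_{i}$ decreases only along edges labeled $\alpha_{i}$}. Also, by
the equality case of Lemma~\ref{lem:refl}, \emph{an edge $z\to z'$ of $\SBb{a}$
with $s_{i}(z)=s_{i}(z')$ can be reflected to an edge $r_{i}z\to r_{i}z'$ of
$\SBb{a}$}.

Now take a directed path $x=z_{0}\to\cdots\to z_{k}=y$ in $\SBb{a}$. Each edge
changes $az\lambda$ by an integer multiple of its label, which gives (1).

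In (2), it follows that no $a\pair{\alpha_{i}^{\vee}}{z_{l}\lambda}$ is an
integer. So no $s_{i}(z_{l})$ vanishes, and no edge is labeled $\alpha_{i}$.
Thus $s_{i}$ weakly increases along the path, and if it is constant, then the
whole path can be reflected.

For the first assertion of (3), let $l$ be the first index with
$s_{i}(z_{l})\le0$. The edge $z_{l-1}\to z_{l}$ must be labeled $\alpha_{i}$, and
the earlier edges can be reflected, so
$r_{i}x\le_{a}r_{i}z_{l-1}=z_{l}\le_{a}y$. For the second, let $l$ be the last
index with $s_{i}(z_{l})\ge0$. In the same way,
$x\le_{a}z_{l}=r_{i}z_{l+1}\le_{a}r_{i}y$.
\end{proof}

\subsection{Stability under the root operators.}
\label{subsec:stability}

Fix $\eta\in\sLS$ and $i\in I_{\af}$, and let $H$, $M$, $t_{0}$, $t_{1}$ be as in
\S\ref{subsec:paths}.

\begin{lem}\label{lem:H}
\mbox{}
\begin{enumerate}
\item[\rm(1)] We have $\wt\eta\in P_{\af}$ and $M\in\BZ$. Moreover,
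$H(t)\equiv t\pair{\alpha_{i}^{\vee}}{\eta(t\pm)\lambda}$ modulo $\BZ$ whenever
$\eta(t\pm)$ is defined.
\item[\rm(2)] If $f_{i}\eta\ne\bzero$, then $s_{i}(\eta(t))=1$ on the
corresponding interval $(t_{0},t_{1})$, and $H\ge M+1$ on $[t_{1},1]$.
If $e_{i}\eta\ne\bzero$, then $s_{i}(\eta(t))=-1$ on the corresponding interval
$(t_{0},t_{1})$, and $H\ge M+1$ on $[0,t_{0}]$.
In both cases, $Nt_{0}$ and $Nt_{1}$ are integers.
\end{enumerate}
\end{lem}

\begin{proof}
For $a_{u-1}\le t\le a_{u}$, summation by parts and Lemma~\ref{lem:lift}\,(1)
give
\[
\ol{\eta}(t)=t\,x_{u}\lambda+\sum_{k=1}^{u-1}a_{k}(x_{k}\lambda-x_{k+1}\lambda)
\in t\,x_{u}\lambda+Q_{\af}.
\]
This yields the congruence, and $\wt\eta\in P_{\af}$. If $H(t)\notin\BZ$, then
$0<t<1$, and Lemma~\ref{lem:lift}\,(2) applies to $\eta(t+)\le_{t}\eta(t-)$.
Hence both slopes of $H$ at $t$ are nonzero, and the slope does not pass from
negative to positive at $t$. In particular, all local minima of $H$ are
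integers, and so is $M$.

On $(t_{0},t_{1})$ we have $M<H<M+1$, so the sign of the slope is nonzero and
weakly decreasing there. For $f_{i}$, it is positive just before $t_{1}$, hence
throughout. For $e_{i}$, it is negative just after $t_{0}$, hence throughout.
If $H\ge M+1$ failed on $[t_{1},1]$ (resp., on $[0,t_{0}]$), then $H$ would have
a local minimum strictly between $M$ and $M+1$. Finally, $H(t_{0})$ and
$H(t_{1})$ are integers, and the slopes of $H$ on $(t_{0},t_{1})$ divide $N$, so
the congruence gives $Nt_{0},Nt_{1}\in\BZ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}\,{\rm(1)}]
We check \eqref{eq:sils} for $f_{i}\eta$ and $e_{i}\eta$, when they are not
$\bzero$. Outside $[t_{0},t_{1}]$ nothing has changed. For $t_{0}<t<t_{1}$ we
have $H(t)\notin\BZ$, so $r_{i}\eta(t+)\le_{t}r_{i}\eta(t-)$ by
Lemmas~\ref{lem:H} and \ref{lem:lift}\,(2). It remains to show that
\begin{align*}
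&\text{(a)}\quad r_{i}\eta(t_{0}+)\le_{t_{0}}\eta(t_{0}-)
\quad\text{if $t_{0}>0$},\\
&\text{(b)}\quad \eta(t_{1}+)\le_{t_{1}}r_{i}\eta(t_{1}-)
\quad\text{if $t_{1}<1$}.
\end{align*}

For $f_{i}$, the function $H$ is minimal at $t_{0}$, so
$s_{i}(\eta(t_{0}+))>0\ge s_{i}(\eta(t_{0}-))$, and (a) follows from
Lemma~\ref{lem:lift}\,(3). Since $H(t_{1})\in\BZ$, Lemma~\ref{lem:H} shows that
$\eta(t_{1}-)\edge{\alpha_{i}}r_{i}\eta(t_{1}-)$ is an edge of $\SBb{t_{1}}$,
and (b) follows by transitivity.

For $e_{i}$, the function $H$ is minimal at $t_{1}$, so
$s_{i}(\eta(t_{1}+))\ge0>s_{i}(\eta(t_{1}-))$, and (b) follows from
Lemma~\ref{lem:lift}\,(3). Since $H(t_{0})\in\BZ$, we have an edge
$r_{i}\eta(t_{0}+)\edge{\alpha_{i}}\eta(t_{0}+)$ of $\SBb{t_{0}}$, and (a)
follows.
\end{proof}

\section{Proofs of Theorem~\ref{thm:crystal}\,(2) and
Proposition~\ref{prop:principal}.}
\label{sec:principal}

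\subsection{An $N$-multiple map on $\sLS$.}
\label{subsec:tau}

For $x\in X$, put
\[
b_{x}=\bigotimes_{j\in J^{c}}(\ha{x}u_{\vpi_{j}})^{\otimes m_{j}}
\ \in\ \ti{\CB}:=\bigotimes_{j\in J^{c}}\CB(\vpi_{j})^{\otimes m_{j}},
\]
and define $\tau:\sLS\to\ti{\CB}^{\otimes N}$ by
$\tau([y_{1},\dots,y_{N}])=b_{y_{1}}\otimes\cdots\otimes b_{y_{N}}$.

\begin{prop}\label{prop:tau}
The map $\tau$ is an $N$-multiple map.
\end{prop}

\begin{proof}
The factors of $b_{x}$ have the weights $x\vpi_{j}$, $j\in J^{c}$, which
determine $x$. So $\tau$ is injective, and
$\wt\tau(\eta)=\sum_{k}y_{k}\lambda=N\wt\eta$.

Fix $i\in I_{\af}$, and recall the signature rule for tensor products, in
Kashiwara's convention. Replace each factor $b$ by the word
$-^{\ve_{i}(b)}+^{\vp_{i}(b)}$, and read the concatenated word as a walk on $\BZ$
starting from $0$. Call a letter $+$ \emph{free} if the walk never returns to the
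height at which this step starts, and a letter $-$ \emph{free} if this step ends
at a height not reached before. Then $f_{i}^{N}$ changes the first $N$ free
letters $+$, and $e_{i}^{N}$ changes the last $N$ free letters $-$; the result is
$\bzero$ if there are fewer than $N$. Here, to change a letter is to apply
$f_{i}$ (resp., $e_{i}$) once to the factor from which it comes.

By \eqref{eq:extremal} and \eqref{eq:coherent}, the word of $b_{x}$ consists of
$|\pair{\alpha_{i}^{\vee}}{x\lambda}|$ letters, all of sign $s_{i}(x)$. Changing
all of them applies $r_{i}$ to every factor; if $s_{i}(x)\ne0$, the result is
$b_{r_{i}x}$ by Lemma~\ref{lem:simple}. Thus the walk of $\tau(\eta)$ runs
monotonically from $NH(\frac{k-1}{N})$ to $NH(\frac{k}{N})$ along the letters of
$b_{y_{k}}$. In particular,
\begin{equation}\label{eq:epsphi}
\ve_{i}(\tau(\eta))=-NM,\qquad\vp_{i}(\tau(\eta))=N(H(1)-M).
\end{equation}
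So $f_{i}^{N}\tau(\eta)=\bzero$ if and only if $f_{i}\eta=\bzero$, and likewise
for $e_{i}$.

Suppose that $f_{i}\eta\ne\bzero$. No letter $+$ before the time $t_{0}$ is free,
since $H(t_{0})=M$. By Lemma~\ref{lem:H}\,(2), the factors $b_{y_{k}}$ with
$Nt_{0}<k\le Nt_{1}$ contribute exactly $N$ letters, and each is a free $+$.
Hence $f_{i}^{N}$ replaces these factors by the $b_{r_{i}y_{k}}$, which means
that $f_{i}^{N}\tau(\eta)=\tau(f_{i}\eta)$. If $e_{i}\eta\ne\bzero$, then no
letter $-$ after $t_{1}$ is free, and each of the $N$ letters between $t_{0}$ and
$t_{1}$ is a free $-$. Hence $e_{i}^{N}\tau(\eta)=\tau(e_{i}\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crystal}\,{\rm(2)}]
The axioms are inherited from $\ti{\CB}^{\otimes N}$ through $\tau$. Namely,
$f_{i}\eta=\eta'$ and $\eta=e_{i}\eta'$ are both equivalent to
$f_{i}^{N}\tau(\eta)=\tau(\eta')$, and in that case
$\wt\eta'=\wt\eta-\alpha_{i}$. By \eqref{eq:epsphi}, we have $\ve_{i}(\eta)=-M$
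and $\vp_{i}(\eta)=H(1)-M$, so that
$\vp_{i}(\eta)-\ve_{i}(\eta)=\pair{\alpha_{i}^{\vee}}{\wt\eta}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:principal}.}
\label{subsec:principal}

Compose the map of Theorem~\ref{thm:known}\,(4) with the embedding of
Theorem~\ref{thm:known}\,(2) for the weight $N\lambda$, and reorder the tensor
factors by Theorem~\ref{thm:known}\,(3). We obtain an $N$-multiple map
$\sigma:\Bo\to\ti{\CB}^{\otimes N}$ with
\[
\sigma(u_{\lambda})=b_{o}^{\otimes N}=\tau(\eta_{o}).
\]
Since $\Bo$ and $\sLSo$ are connected, each of $\sigma(\Bo)$ and $\tau(\sLSo)$ is
the set of nonzero elements obtained from $b_{o}^{\otimes N}$ by repeatedly
applying the operators $e_{i}^{N}$ and $f_{i}^{N}$. Hence
$\tau^{-1}\circ\sigma:\Bo\to\sLSo$ is a bijection. It preserves weights and
commutes with all $e_{i}$ and $f_{i}$, and therefore also preserves $\ve_{i}$ and
$\vp_{i}$. \qed

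\section{Directed paths between translations.}
\label{sec:directed}

\subsection{The chain property.}

\begin{lem}\label{lem:chain}
If $x\in X$ and $\beta\in\prr$ satisfy $\pair{\beta^{\vee}}{x\lambda}>0$, then
$x\le r_{\beta}x$.
\end{lem}

\begin{proof}
We know that $z\le r_{i}z$ if $s_{i}(z)\ge0$, and $r_{i}z\le z$ if
$s_{i}(z)\le0$. This settles the case of a simple root. Otherwise, put
$y=r_{\beta}x$, and choose $i$ as in the proof of Lemma~\ref{lem:refl}. Then
$s_{i}(x)\ge s_{i}(y)$, and $r_{i}x\le r_{i}y$ by induction on the height of
$\beta$. If $s_{i}(x)\ge0\ge s_{i}(y)$, then $x\le r_{i}x\le r_{i}y\le y$.
If both signs are positive, then $x\le r_{i}x\le r_{i}y$, and the second
assertion of Lemma~\ref{lem:lift}\,(3) gives $x\le y$. If both are negative, then
$r_{i}x\le r_{i}y\le y$, and the first assertion gives $x\le y$.
\end{proof}

\subsection{The relation $\le_{a}$ on translations.}

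\begin{prop}\label{prop:transl}
Let $n,n'\in\BZ^{J^{c}}$ and $0<a\le1$. Then $o+n\le_{a}o+n'$ if and only if
$n_{j}\le n'_{j}$ for every $j\in J^{c}$, with equality whenever
$am_{j}\notin\BZ$.
\end{prop}

\begin{proof}
Put $x=o+n$. By \eqref{eq:coherent}, every edge $z\edge{\beta}z'$ satisfies
\begin{equation}\label{eq:monotone}
z\vpi_{j}-z'\vpi_{j}=\pair{\beta^{\vee}}{z\vpi_{j}}\beta\in\BZ_{\ge0}\beta
\qquad(j\in J^{c}).
\end{equation}

For the ``if'' part, we may assume by transitivity that $n'$ is obtained from $n$
by adding $1$ to a single entry $n_{i}$ with $am_{i}\in\BZ$. Then
$o+n'=t_{\alpha_{i}^{\vee}}x=r_{\delta-\alpha_{i}}r_{i}x$, and
\[
\pair{\alpha_{i}^{\vee}}{x\lambda}
=\pair{(\delta-\alpha_{i})^{\vee}}{r_{i}x\lambda}=m_{i}>0.
\]
So Lemma~\ref{lem:chain} provides a directed path from $x$ to $o+n'$ in $\SB$.
For $j\ne i$, the weight $z\vpi_{j}$ is the same at both ends of this path.
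By \eqref{eq:monotone}, each of its edges $z\edge{\beta}z'$ therefore has
$\pair{\beta^{\vee}}{z\vpi_{j}}=0$. Consequently
$a\pair{\beta^{\vee}}{z\lambda}=am_{i}\pair{\beta^{\vee}}{z\vpi_{i}}\in\BZ$, and
the path lies in $\SBb{a}$.

For the ``only if'' part, summing \eqref{eq:monotone} along a directed path gives
$n_{j}\le n'_{j}$. Now fix $j$ with $am_{j}\notin\BZ$. It suffices to prove that
$y\vpi_{j}=x\vpi_{j}$ for all $y\in X$ with $x\le_{a}y$. We use induction on
$\sil(y)-\sil(x)$, the case $y=x$ being trivial.

Suppose that $y$ is not a translation, and choose $i\in I$ with $s_{i}(y)<0$.
Since $s_{i}(x)\ge0$, Lemma~\ref{lem:lift}\,(2) forces
$am_{i}=a\pair{\alpha_{i}^{\vee}}{x\lambda}\in\BZ$, so that $i\ne j$.
By Lemma~\ref{lem:lift}\,(3), we have $x\le_{a}r_{i}y$. The induction hypothesis
for $r_{i}y$ now gives $y\vpi_{j}=r_{i}x\vpi_{j}=x\vpi_{j}$.

Suppose that $y\ne x$ is a translation, and let $z\edge{\beta}y$ be the last edge
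of a directed path from $x$ to $y$ in $\SBb{a}$. By induction,
$z\vpi_{j}=x\vpi_{j}$. Hence $x\vpi_{j}-y\vpi_{j}$ is a multiple both of $\delta$
and of the real root $\beta$, and so it is zero.
\end{proof}

\section{Connected components of $\sLS$.}
\label{sec:components}

\subsection{A path of translations in each connected component.}

For $\eta=[y_{1},\dots,y_{N}]\in\sLS$, put
\[
D(\eta)=\sum_{k=1}^{N}\bigl(\sil(y_{1})-\sil(y_{k})\bigr).
\]
This is a nonnegative integer, since $y_{k}\le y_{1}$. Call $\eta$ \emph{minimal}
if it minimizes $D$ on its connected component. We combine $D$ with two familiar
devices: the effect of a maximal power of a root operator on an end of a path
(cf.\ \cite[\S2.4]{NS16}), and the use of reduced words of translations
(cf.\ \cite[\S1]{AK} and \cite[\S4]{Kas02}).

\begin{lem}\label{lem:minimal}
Let $\eta=[y_{1},\dots,y_{N}]$ be minimal, and let $i\in I_{\af}$ satisfy
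$s_{i}(y_{1})<0$. Then $s_{i}(y_{k})<0$ for all $k$, and
$[r_{i}y_{1},\dots,r_{i}y_{N}]$ is a minimal path in the same component.
\end{lem}

\begin{proof}
Put $\eta'=e_{i}^{\ve_{i}(\eta)}\eta$. By Lemma~\ref{lem:H}\,(2), the operator
$e_{i}$ reflects only entries with $s_{i}=-1$, and so it never reflects an entry
twice. Thus $\eta'$ arises from $\eta$ by reflecting some entries with
$s_{i}=-1$, each of which loses $1$ in length. The first entry is among them,
because $e_{i}\eta'=\bzero$ means that $H_{i}^{\eta'}\ge0$. It follows that
$D(\eta)-D(\eta')$ is the number of entries that are not reflected.
By minimality, this number is zero.
\end{proof}

A constant path has $D=0$, and is therefore minimal. So the lemma shows that
$\eta_{x}$ and $\eta_{r_{i}x}$ always lie in the same component, whence
\begin{equation}\label{eq:constant}
\eta_{x}\in\sLSo\qquad\text{for all $x\in X$.}
\end{equation}

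\begin{prop}\label{prop:straight}
Every connected component of $\sLS$ contains a path all of whose values are
translations.
\end{prop}

\begin{proof}
Take a minimal path in the component, and apply Lemma~\ref{lem:minimal} with
$i\in I$ for as long as possible. Each step raises $y_{1}\lambda$ within its
finite $W$-orbit, so we reach a minimal path $[y_{1},\dots,y_{N}]$ in which
$y_{1}$ is a translation. We show that every $y_{k}$ is then a translation.

Choose $\xi\in Q^{\vee}$ with $\pair{\xi}{\alpha_{j}}=0$ for $j\in J$ and
$\pair{\xi}{\alpha_{j}}<0$ for $j\in J^{c}$, and put
\[
\Phi=\{\alpha\in\Delta\mid\pair{\alpha^{\vee}}{\lambda}<0\}
=\{\alpha\in\Delta\mid\pair{\xi}{\alpha}>0\}.
\]
Let $t_{\xi}=r_{i_{p}}\cdots r_{i_{1}}$ be a reduced expression. The roots
$\beta_{l}=r_{i_{1}}\cdots r_{i_{l-1}}\alpha_{i_{l}}$, $1\le l\le p$, are the
positive roots that $t_{\xi}$ makes negative. By \eqref{eq:level0}, their classes
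modulo $\delta$ are precisely the elements of $\Phi$. Now
\[
s_{i_{l}}(r_{i_{l-1}}\cdots r_{i_{1}}y_{k})
=\operatorname{sgn}\pair{\beta_{l}^{\vee}}{y_{k}\lambda},
\]
and this is negative for $k=1$. We may therefore apply Lemma~\ref{lem:minimal}
with $i_{1},\dots,i_{p}$ in turn, and we find that
$\pair{\alpha^{\vee}}{y_{k}\lambda}<0$ for all $\alpha\in\Phi$ and all $k$.
But $y_{k}\lambda$ is $W$-conjugate to $\lambda$ modulo $\delta$, so exactly
$\#\Phi$ roots $\alpha\in\Delta$ satisfy this inequality. As $\Phi$ contains no
positive root, we conclude that $s_{i}(y_{k})\ge0$ for all $i\in I$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:decomp}.}
\label{subsec:decomp}

For a step function $g=(g_{j}):[0,1]\to\BZ^{J^{c}}$ and $\eta\in\sLS$, let
$\eta+g$ be the step function $t\mapsto\eta(t)+g(t)$, and put $\bzero+g=\bzero$.
If $\eta+g$ is also a SiLS path, then $H_{i}^{\eta+g}=H_{i}^{\eta}$ for all $i$.
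Since $x\mapsto x+n$ commutes with $r_{i}$, it follows that
\begin{equation}\label{eq:shift}
\begin{gathered}
e_{i}(\eta+g)=e_{i}\eta+g,\qquad f_{i}(\eta+g)=f_{i}\eta+g,\\
\wt(\eta+g)=\wt\eta-\Bigl(\sum_{j\in J^{c}}m_{j}\int_{0}^{1}g_{j}(t)\,dt\Bigr)\delta.
\end{gathered}
\end{equation}
Call $g$ \emph{admissible} if $\eta_{o}+g\in\sLS$. In this case,
\eqref{eq:shift} and Theorem~\ref{thm:crystal} show that $\eta\mapsto\eta+g$ is a
bijection from $\sLSo$ onto the connected component of $\eta_{o}+g$, and that it
commutes with the root operators.

By \eqref{eq:sils} and Proposition~\ref{prop:transl}, $g$ is admissible if and
only if each $g_{j}$ is weakly decreasing and jumps only at multiples of
$1/m_{j}$. Hence the admissible functions with $g(1-)=0$ are exactly the
functions $g^{\brho}$, $\brho\in\Par(\lambda)$, where $g^{\brho}_{j}$ equals the
$k$-th part of $\rho^{(j)}$ on $(\frac{k-1}{m_{j}},\frac{k}{m_{j}})$ for
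$1\le k\le m_{j}$. For $g=g^{\brho}$, the shift of weight in \eqref{eq:shift} is
$-|\brho|\delta$. So the map
\[
\Par(\lambda)\otimes\sLSo\longrightarrow\sLS,\qquad
\brho\otimes\eta\longmapsto\eta+g^{\brho},
\]
takes each $\{\brho\}\otimes\sLSo$ isomorphically onto a connected component.
It remains to see that each component $C$ is obtained exactly once.

By Proposition~\ref{prop:straight}, we have $C=\sLSo+g$ for some admissible $g$.
Write $g=g^{\brho}+n$ with $n=g(1-)$. By \eqref{eq:constant}, $C$ contains
$\eta_{o-n}+g=\eta_{o}+g^{\brho}$, and so $C=\sLSo+g^{\brho}$.

Finally, suppose that $\sLSo+g^{\brho}=\sLSo+g^{\brho'}$, and put
$h=g^{\brho}-g^{\brho'}$. Then $\eta_{o}+h$ and $\eta_{o}-h$ both lie in $\sLSo$.
Thus $h$ and $-h$ are both admissible, and so $h$ is constant. Since $h(1-)=0$,
we get $\brho=\brho'$. This establishes Proposition~\ref{prop:decomp}, and with
it Theorem~\ref{thm:main}. \qed

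\end{document}
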